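# The degrees of overt choice beyond countably-based spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overt choice asks for a point of a closed set, given a test for the open sets that meet it. De Brecht, Pauly and Schröder asked whether its Weihrauch degree on a CoPolish space can be classified by the sequential order. We show that it can, and that the classification skips the Baire hierarchy. Countable sequential order places the degree strictly below $\mathrm C_{\mathbb N}$. For order $\omega_1$ exactly two degrees occur, $\Pi^1_1$-choice on $\mathbb N$ and unique choice on Baire space, and a topological criterion tells them apart. The real polynomials realize the latter degree. For the space of test functions, overt choice followed by one use of $\mathrm{LPO}$ is equivalent to finding a path through a $\Pi^1_2$ tree. In particular, some non-empty computably overt closed set of test functions has no $\Delta^1_2$ member.

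## 1 Introduction

Suppose that we can confirm, for each open set meeting a closed set $A$, that it does so. How far are we from having a point of $A$? In a Polish space nothing is missing, as we can follow a shrinking sequence of balls [3]. Many spaces of analysis are not metrizable, however, and for polynomials, analytic germs, distributions or test functions there are no balls to follow.

De Brecht, Pauly and Schröder [6] studied this task, the *overt choice* $\mathrm{VC}_X$ of a space $X$, on CoPolish spaces. They showed that it lies strictly below $\mathrm{LPO}$ if $X$ is Fréchet–Urysohn. For all other CoPolish spaces they located it between $\mathrm{LPO}$ and countably many $\Pi^1_1$ questions, an interval that contains the whole Baire hierarchy. Their paper ends by asking whether the sequential order $\sigma(X)$ gives a finer classification.

**Our contributions.** We answer this question in Theorem 18. Call a non-empty space *thick* if none of its non-empty open subsets is countable or locally compact. For CoPolish spaces, the topological Weihrauch degree of overt choice is as follows.

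| Space | Degree of $\mathrm{VC}_X$ |
|---|---|
| $\sigma(X)<\omega_1$ | strictly below $\mathrm C_{\mathbb N}$, with mind changes bounded by $\sigma(X)$ |
| $\sigma(X)=\omega_1$, no thick closed subspace | $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$ |
| some thick closed subspace | $\mathrm{UC}_{\mathbb N^{\mathbb N}}$ |

In the first case we give upper and lower bounds that differ only in the finite part of an ordinal. The third case includes every infinite-dimensional CoPolish topological vector space (Corollary 20). For the polynomials the equivalence is computable (Theorem 7). Picking a polynomial from an overt set thus has the degree that Kihara, Marcone and Pauly [11] study as an analogue of $\mathrm{ATR}_0$.

In Section 5 we leave the CoPolish spaces. We prove a $\Pi^1_2$ upper bound for all analytic represented spaces. The test functions attain it up to a single use of $\mathrm{LPO}$, which cannot be omitted (Theorem 25).

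The main lower bounds exploit that an overt name may certify that a compact set meets $A$ without indicating where. A related mismatch between names and topology was found by Callard and Hoyrup [7, 10] in the descriptive complexity of sets, in particular of sets of polynomials.

## 2 Background on represented spaces and Weihrauch degrees

### 2.1 Overt sets

We use represented spaces as in [6, 13]. Topological notions refer to the final topology of the representation $\delta$, which is sequential. For a word $w$, let $[w]$ be the set of its infinite extensions. For a tree $T$, let $[T]$ be its set of paths. The prefix of $s$ of length $n$ is $s|n$.

A name of an open set $U\in\mathcal O(X)$ is an enumeration of a set $M$ of words with $\delta^{-1}(U)=\operatorname{dom}\delta\cap\bigcup_{w\in M}[w]$. A name of a closed set $A\in\mathcal V(X)$ is a test that reads a name of $U$ and accepts, after finitely many steps, iff $U\cap A\ne\emptyset$. The problem $\mathrm{VC}_X$ maps each non-empty $A\in\mathcal V(X)$ to its elements.

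**Fact 1** (see [3, 6, 13]).

1. A map $p\mapsto A_p$ from a subspace of Baire space to $\mathcal V(X)$ is continuous iff it is lower semicontinuous, that is, iff $\{p\mid A_p\cap U\neq\emptyset\}$ is open for all open $U$.
2. Overt choice on a Polish space is continuous.
3. If $E:X\to Y$ is a computable injection with closed range and computable inverse, then $\mathrm{VC}_X\le_{\mathrm W}\mathrm{VC}_Y$.

We also use that a sequentially continuous map from a subset of $X$ to an admissibly represented space has a continuous realizer.

### 2.2 Weihrauch degrees

We write $\le_{\mathrm W}$ for Weihrauch reducibility and $\le^{\mathrm t}_{\mathrm W}$ for its continuous version. The degree $f\star g$ allows a call to $g$ followed by a call to $f$. See [2] for these notions and for $\mathrm{LPO}$, $\mathrm C_{\mathbb N}$ and $\lim$. Projective sets are coded by parameters for the standard universal sets. From [12] we use that $\Pi^1_1$ and $\Sigma^1_2$ relations can be uniformized within their class, and the recursion theorem for codes.

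**Definition 2.**

- $\mathrm{UC}_{\mathbb N^{\mathbb N}}$: given a tree with exactly one path, find that path.
- $\Gamma\text{-}\mathrm C_{\mathbb N}$: given a $\Gamma$-code of a non-empty subset of $\mathbb N$, find an element.
- $\Pi^1_2\text{-}\mathrm{Path}$: given a $\Pi^1_2$-code of an ill-founded tree $T\subseteq\mathbb N^*$, find a path.
- $\mathrm{Min}_\alpha$, for a countable ordinal $\alpha$: given a non-increasing sequence of ordinals below $\alpha$, find its eventual value. Here $\alpha$ is represented as a discrete space.

The problems $\mathrm{Min}_\alpha$ express computation with ordinal mind-change bounds, cf. [5].

**Lemma 3.** Finding a path through a non-empty pruned tree given by a $\Pi^1_1$-code is Weihrauch reducible to $\mathrm{UC}_{\mathbb N^{\mathbb N}}$. So is $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$.

*Proof.* Uniformization gives a $\Pi^1_1$ partial function choosing a child of each node. Iterating it yields a path $f$ whose graph is $\Pi^1_1$, uniformly in the code. As $f$ is total, $\{f\}$ is uniformly $\Sigma^1_1$. Choice for $\Sigma^1_1$ singletons in Baire space is equivalent to $\mathrm{UC}_{\mathbb N^{\mathbb N}}$ [11, Section 3]. The second claim is a special case of the first. ∎

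**Lemma 4.** For countable ordinals $\alpha<\beta$,
$$\mathrm{Min}_\alpha<^{\mathrm t}_{\mathrm W}\mathrm{Min}_\beta<^{\mathrm t}_{\mathrm W}\mathrm C_{\mathbb N}<^{\mathrm t}_{\mathrm W}\Pi^1_1\text{-}\mathrm C_{\mathbb N}<^{\mathrm t}_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}.$$
Moreover, $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$ has no Borel measurable realizer, and $\lim\not\le^{\mathrm t}_{\mathrm W}\Pi^1_1\text{-}\mathrm C_{\mathbb N}$.

*Proof.* The reductions are immediate or given by Lemma 3.

In any reduction between two $\mathrm{Min}$ problems, an input with value $\xi$ is sent to one with value at least $\xi$. This follows by induction. If the value were $\eta<\xi$, wait until $\eta$ has appeared and has been translated into the answer $\xi$. Then lower the input to $\eta$. By the induction hypothesis the image still has value $\eta$, so the answer is wrong. This gives the first two strict inequalities.

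The characteristic function of every Borel set reduces to $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$. Hence that problem has no Borel realizer, whereas $\mathrm C_{\mathbb N}$ has one. Finally, a problem reducible to $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$ has solutions computable from the input and a fixed oracle. This fails for $\lim\le_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}$. ∎

## 3 Overt choice for polynomials

### 3.1 Hiding a point in an overt set

The following consequence of compactness, in the spirit of [8], lets us name an overt set without knowing any of its points.

**Lemma 5.** From a continuous map $s\mapsto A_s:2^{\mathbb N}\to\mathcal V(X)$ whose range has a least member $A$ under inclusion, we can compute $A\in\mathcal V(X)$.

*Proof.* An open set meets $A$ iff it meets every $A_s$. Universal quantification over $2^{\mathbb N}$ preserves semidecidability. ∎

**Lemma 6.** Let $T$ be a tree with unique path $f$, and put $g=0^{f(0)}10^{f(1)}1\cdots$. From $T$ we can compute non-empty binary trees $Q_0\subseteq Q_1\subseteq\cdots$ with $\bigcup_k[Q_k]=2^{\mathbb N}\setminus\{g\}$. In particular, each $Q_k$ contains only finitely many prefixes of $g$.

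*Proof.* Let $Q_k$ consist of the binary words having no prefix $0^{a_0}1\cdots0^{a_k}1$ with $a_0\cdots a_k\in T$. ∎

### 3.2 The degree

A name of an element of $\mathbb R[\mathsf x]$ consists of a bound on its degree and names of its coefficients. We identify the polynomials of degree at most $n$ with $\mathbb R^{n+1}$. A set is closed iff its trace on each $\mathbb R^{n+1}$ is closed.

**Theorem 7.** $\mathrm{VC}_{\mathbb R[\mathsf x]}\equiv_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}$.

*Proof. Upper bound.* For $h\in\mathbb N^{\mathbb N}$ let $U_h=\{\sum y_i\mathsf x^i\mid\forall i\ |y_i|<2^{-h(i)}\}$. Let $C\subseteq\mathbb R^{n+1}$ be a compact rational box. If $C$ misses a closed set $A$, then so does some $C+U_h$, as we see by enlarging $C$ one coordinate at a time. Thus $C$ meets $A$ iff $C+U_h$ meets $A$ for all $h$. This condition is $\Pi^1_1$ in the name of $A$.

Consider the finite sequences $C_0\supseteq\dots\supseteq C_k$ of such boxes in a common $\mathbb R^{n+1}$, where $C_j$ meets $A$ and has diameter at most $2^{-j}$. They form a pruned $\Pi^1_1$ tree whose paths name points of $A$. Apply Lemma 3.

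*Lower bound.* Take $g$ and $(Q_k)$ from Lemma 6. Let $c:2^{\mathbb N}\to(1,2)$ send $s$ to the continued fraction $[1;1+s(0),1+s(1),\dots]$. It is a computable embedding with irrational values. Let $(q_i)$ computably list the rational polynomials, each infinitely often, with $q_0=0$ and $\deg q_i<i$ for $i>0$. Put
$$e_{i,j}(s)=q_i+2^{-j}c(s)\,\mathsf x^i,\qquad A_s=\operatorname{cl}\{e_{i,j}(s)\mid s|j\in Q_i\}.$$
We can compute $A_s\in\mathcal V(\mathbb R[\mathsf x])$ from $s$ and $T$.

If $s\ne g$, then $s\in[Q_i]$ for all large $i$. So $q_i\in A_s$ for all large $i$, and $A_s=\mathbb R[\mathsf x]$. If $s=g$, the generating set is non-empty and has finitely many members of each degree, so it is already closed. By Lemma 5 we can compute $A_g$.

Suppose we receive $y=e_{i,j}(g)\in A_g$ with a degree bound $n$. The sets $D_l=\{q_l\}\cup\{e_{l,m}(s)\mid m\in\mathbb N,\ s\in2^{\mathbb N}\}$ for $l\le n$ are uniformly computably compact. As $y$ has degree $i$ and an irrational leading coefficient, it lies in $D_l$ only for $l=i$. We find $i$ by excluding the other indices. The leading coefficient $2^{-j}c(g)$ then yields $j$, $g$ and $f$. ∎

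**Corollary 8.** Every non-empty computable $A\in\mathcal V(\mathbb R[\mathsf x])$ has a hyperarithmetical point. For every computable ordinal $\alpha$ there is such an $A$ in which every name of every point computes $\emptyset^{(\alpha)}$.

*Proof.* Every $\Pi^0_1$ singleton is hyperarithmetical, and every $\emptyset^{(\alpha)}$ is computable from one. ∎

## 4 Overt choice for CoPolish spaces

### 4.1 Local compactness and the sequential order

Throughout this section, $X$ is a non-empty CoPolish space. That is, $X$ is the direct limit of non-empty compact metrizable spaces $K_0\subseteq K_1\subseteq\cdots$, with an admissible representation [14].

Such a space is normal, hereditarily Lindelöf and hereditarily separable. Every compact subset lies in some $K_n$, and locally compact subspaces are Polish. We fix a continuous metric $\operatorname{dist}$ on $X$. A sequence converges in $X$ iff it converges for $\operatorname{dist}$ and lies in some $K_n$.

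For $M\subseteq X$ put $M_0=M$, let $M_{\alpha+1}$ be the set of limits of sequences in $M_\alpha$, and take unions at limit stages. The *sequential order* $\sigma(X)\le\omega_1$ is the least $\alpha$ with $M_\alpha=\operatorname{cl}M$ for all $M$ [1].

For closed $Y\subseteq X$, let $Y'$ be the closed set of points having no compact neighbourhood in $Y$. Iterating this operation, with intersections at limits, defines sets $X^{(\xi)}$. They stabilize at a countable stage, at a set $X^{(\infty)}$. If this set is empty, then $X$ is *C-scattered* in the sense of Telgársky [15]. In that case let $\rho(X)$ be the least $\xi$ with $X^{(\xi)}=\emptyset$.

Ordinal products are written so that $2(\lambda+n)=\lambda+2n$ for limit $\lambda$. We include a proof of the following purely topological comparison, without claiming that it is new.

**Proposition 9.** $\sigma(X)<\omega_1$ iff $X^{(\infty)}=\emptyset$. In this case $\sigma(X)\le2\rho(X)$ and $\rho(X)\le\sigma(X)+1$.

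*Proof.* We first show by induction that $\operatorname{cl}M\setminus X^{(\xi)}\subseteq M_{2\xi}$. Limit stages are clear. At a successor stage, let $L=X^{(\xi)}\setminus X^{(\xi+1)}$, which is metrizable. By the induction hypothesis, the set
$$(\operatorname{cl}M\setminus X^{(\xi)})\ \cup\ \operatorname{cl}_L(M_{2\xi+1}\cap L)\ \cup\ X^{(\xi+1)}$$
is sequentially closed. It contains $M$, and hence $\operatorname{cl}M$. Its middle part lies in $M_{2\xi+2}$, which completes the step. Thus $\sigma(X)\le2\rho(X)$ if $X$ is C-scattered.

Next we show that for all countable $\alpha$ and all $n$ there is a set $M$ with
$$X^{(\alpha+1)}\subseteq\operatorname{cl}M\quad\text{and}\quad M_\alpha\cap K_n=\emptyset.$$
We may assume $X^{(\alpha+1)}\ne\emptyset$. Let $(z_k)$ be dense in $X^{(\alpha)}\setminus K_n$. Its closure contains $X^{(\alpha+1)}$. For $\alpha=0$ take $M=\{z_k\mid k\in\mathbb N\}$.

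For $\alpha>0$, choose non-decreasing $\alpha_k<\alpha$ with $\sup_k(\alpha_k+1)=\alpha$. By induction there are sets $M^k$ with $z_k\in\operatorname{cl}M^k$ and $(M^k)_{\alpha_k}\cap K_k=\emptyset$. Intersecting $M^k$ with a small ball around $z_k$ ensures that $\operatorname{cl}M^k$ misses $K_n$. Let $M=\bigcup_kM^k$. For $\eta<\alpha$, each compact set meets only finitely many of the sets $(M^k)_\eta$. So $M_\eta=\bigcup_k(M^k)_\eta$ for all $\eta\le\alpha$, by induction on $\eta$. Hence $M_\alpha$ misses $K_n$.

Choosing $K_n$ to meet $X^{(\alpha+1)}$, we see that $X^{(\alpha+1)}\ne\emptyset$ implies $\sigma(X)>\alpha$. The remaining claims follow. ∎

### 4.2 Upper bounds

The first lemma is a version of the observation behind the upper bound in [6].

**Lemma 10.** For any sequence $(C_i)$ of compact subsets of $X$, a $\Pi^1_1$-code of $\{i\mid C_i\cap A\neq\emptyset\}$ can be obtained continuously from $A\in\mathcal V(X)$.

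*Proof.* The space $\mathcal O(X)$ is quasi-Polish [14, 6], so there is a continuous surjection $\gamma:\mathbb N^{\mathbb N}\to\mathcal O(X)$ [4]. Now $C_i$ meets $A$ iff, for every $q$ with $C_i\subseteq\gamma(q)$, the set $\gamma(q)$ meets $A$. Both conditions on $q$ are open, the second jointly with the name of $A$. ∎

**Lemma 11.** Let $Z\subseteq Y\subseteq X$ be closed, with $L=Y\setminus Z$ locally compact. Then $\mathrm{VC}_X$ is continuous on the sets $A$ with $A\subseteq Y$ and $A\not\subseteq Z$.

*Proof.* The space $L$ is Polish. Write each member of a countable base of $L$ as $V\cap Y$, with $V\subseteq X\setminus Z$ open in $X$. Then $A\cap L$ meets $V\cap Y$ iff $A$ meets $V$. So we obtain $A\cap L\in\mathcal V(L)$ and can apply Fact 1(2). ∎

**Theorem 12.**

1. $\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}$.
2. If $X$ has no thick closed subspace, then $\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\Pi^1_1\text{-}\mathrm C_{\mathbb N}$.
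3. If $X$ is C-scattered, then $\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\mathrm{Min}_{\rho(X)}$.

*Proof.* (1) Fix continuous surjections $\pi_n:2^{\mathbb N}\to K_n$. The empty word and the words $nu$ with $\pi_n([u])\cap A\ne\emptyset$ form a pruned tree, which is $\Pi^1_1$ by Lemma 10. Lemma 3 provides a path $ns$. Then $\pi_n(s)\in A$, since $A$ is closed.

(2) Every non-empty closed subspace has a non-empty relatively open subset that is countable or locally compact. Remove such subsets successively, taking intersections at limits. This gives closed sets $(Y_\xi)_{\xi\le\theta}$ with $Y_0=X$ and $Y_\theta=\emptyset$, where $\theta$ is countable because $X$ is hereditarily Lindelöf. Each layer $L_\xi=Y_\xi\setminus Y_{\xi+1}$ is countable or locally compact.

Given $A$, we admit two kinds of answers:

- a point of $A$ that lies in a countable layer;
- an ordinal $\xi$ such that $L_\xi$ is locally compact, $A\subseteq Y_\xi$ and $A\not\subseteq Y_{\xi+1}$.

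The answers form a subset of a fixed countable set. It is $\Pi^1_1$, by Lemma 10 and because $A\not\subseteq Y_\xi$ is an open condition. It is non-empty, as the least $\xi$ with $A\not\subseteq Y_{\xi+1}$ shows. An answer of the first kind is a point of $A$, and one of the second kind yields a point by Lemma 11.

(3) We can enumerate the $\xi<\rho(X)$ with $A\not\subseteq X^{(\xi+1)}$, so $\mathrm{Min}_{\rho(X)}$ finds the least one. For this $\xi$ we have $A\subseteq X^{(\xi)}$, and Lemma 11 applies. ∎

### 4.3 Lower bounds from convergent sequences

Franklin and Smith Thomas [9] characterized metrizability of these spaces by the absence of the sequential fan and of Arens' space. These are the spaces $\mathbf T_{\min}$ and $\mathbf S_{\min}$ of [6]. We need a pointwise variant. For closed $Y\subseteq X$, let $Y[j]$ be the set of limits of sequences in $Y\setminus K_j$. These sets decrease with $j$.

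**Lemma 13.** Every $x\in Y'$ is the limit of a sequence $(y_j)$ with $y_j\in Y[j]$. If $x\in Y''$, we can also arrange that $y_j\ne x$ for all $j$.

*Proof.* If $x$ lies in all $Y[j]$, take the constant sequence. Otherwise choose $m$ with $x\in K_m\setminus Y[m]$. It suffices to show that $x\in\operatorname{cl}(Y[j]\cap K_m)$ for all $j\ge m$.

Suppose this fails for $j$. Since $K_j$ is metrizable and $x\notin Y[m]$, the point $x$ has a relatively open neighbourhood $V$ in $Y\cap K_j$ that is contained in $K_m$. We can shrink $V$ to miss $Y[j]$. A sequence in $Y$ converging to a point of $V$ is then eventually in $K_j$, and hence eventually in $V$. So $V$ is open in $Y$. As $V\subseteq K_m$, this contradicts $x\in Y'$.

Now let $x\in Y''$. Then $x$ is not isolated in $Y'$, so there are $x_i\in Y'\setminus\{x\}$ converging to $x$. If every $Y[j]$ contains infinitely many $x_i$, a subsequence works. Otherwise, after dropping finitely many terms, there is $j$ with $x\in K_j$ and $x_i\in K_j\setminus Y[j]$ for all $i$. Every sequence in $Y$ converging to $x_i$ is eventually in $K_j$. The first part therefore gives $y_i\in Y[i]\cap K_j$ with $\operatorname{dist}(y_i,x_i)<\operatorname{dist}(x_i,x)$. These points differ from $x$ and converge to it. ∎

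In the next lemma, $\alpha$ is a non-zero countable ordinal or the symbol $\infty$. In the latter case all labels are $\infty$, arithmetic leaves $\infty$ unchanged, and "$\beta<\infty$" means $\beta=\infty$.

**Lemma 14.** Suppose $X^{(2\alpha+1)}\ne\emptyset$. Then there are pairwise distinct points $z_{i,t}$ for $i,t\in\mathbb N$, points $d_i$, and labels $\ell(i)\le\alpha$ with $\ell(0)=\alpha$, such that:

1. $z_{i,t}\notin K_i$ and $\lim_tz_{i,t}=d_i$.
2. If $\beta<\ell(i)$, then every neighbourhood of $z_{i,t}$ contains $d_j$ for infinitely many $j$ with $\ell(j)=\beta$.
3. The map $z_{i,t}\mapsto(i,t)$ is sequentially continuous.

*Proof.* We construct the rows $(z_{i,t})_t$ one at a time. We keep row $i$ inside $X^{(2\ell(i))}$, and keep all limits $d_j$ outside all rows. Row $0$ is an injective sequence in $X^{(2\alpha)}\setminus K_0$ that converges to a point outside the row. It exists by Lemma 13.

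A *task* is a pair $(x,\beta)$, where $x$ lies in a row $i$ already constructed and $\beta<\ell(i)$. Put $Y=X^{(2\beta)}$, so that $x\in Y''$. For each task fix a sequence $y_l\to x$ with $y_l\in Y[l]\setminus\{x\}$, contained in some $K_m$. There are countably many tasks, and we serve each at infinitely many stages.

Suppose stage $j$ serves $(x,\beta)$. The earlier rows and their limits form a compact set $C$ in which $x$ is isolated. So we can choose $l\ge\max(j,m)$ with $y_l\notin C$. Put $d_j=y_l$ and $\ell(j)=\beta$. Let row $j$ be a sequence in $Y\setminus(K_l\cup C)$ converging to $d_j$. Since $d_j\in K_l$, the row avoids $d_j$ and can be taken injective.

This gives (1) and (2). By (1), a convergent sequence of row points meets only finitely many rows. If it is not eventually constant, its limit is therefore some $d_i$, which is not a row point. This gives (3). ∎

**Theorem 15.**

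1. If $\alpha$ is countable and $X^{(2\alpha+1)}\ne\emptyset$, then $\mathrm{Min}_\alpha\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$.
2. If $X^{(\infty)}\ne\emptyset$, then $\Pi^1_1\text{-}\mathrm C_{\mathbb N}\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$.

*Proof.* (1) We may assume $\alpha>0$ and use Lemma 14. If the input $p$ first attains its eventual value $\beta$ at time $\tau$, let
$$A_p=\{z_{i,\tau}\mid i\le\tau,\ \ell(i)>\beta\}.$$
This finite set contains $z_{0,\tau}$. Any of its points reveals $\tau$, and hence $\beta=p(\tau)$.

It remains to check lower semicontinuity. An open set $U$ meeting $A_p$ contains some $d_j$ with $\ell(j)=\beta$. So there is $t_0\ge\max(j,\tau)$ with $z_{j,t}\in U$ for all $t\ge t_0$. Let $p'$ agree with $p$ up to time $t_0$. Either $A_{p'}=A_p$, or $p'$ first attains its eventual value $\beta'<\beta$ at a time $\tau'>t_0$. In the second case $z_{j,\tau'}\in A_{p'}\cap U$.

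(2) Given an instance, Lemma 3 provides a closed singleton $\{f_0\}$ and a functional computing a solution $n$ from $f_0$. The sequences $mf_0$ for which the functional never outputs a number other than $m$ form a closed singleton again. So we can compute a tree $T$ with a unique path $f$ such that $f(0)$ is a solution. Take $g$ and $(Q_k)$ from Lemma 6.

Apply Lemma 14 with $\alpha=\infty$, and let $Z$ be the closure of the set of row points. For every $k$, the set $\{d_i\mid i\ge k\}$ is dense in $Z$. Put $A_{0^\omega}=Z$, and for $s\in[0^n1]$ put
$$A_s=\operatorname{cl}\{z_{i,\langle n,m\rangle}\mid i,m\in\mathbb N,\ s|m\in Q_i\}.$$
This is lower semicontinuous jointly in $T$ and $s$. That is clear where $s\ne0^\omega$. At $0^\omega$, an open set meeting $Z$ contains some $d_i$. It then contains $z_{i,\langle n,0\rangle}$ for all large $n$, and this point lies in $A_s$ for all $s\in[0^n1]$.

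If $s\notin\{g,0^\omega\}$, then $d_i\in A_s$ for all large $i$, so $A_s=Z$. For $s=g$ the generating set meets each row, and hence each $K_k$, in a finite set. It is therefore closed. Lemma 5 gives $A_g\in\mathcal V(X)$. Every point of $A_g$ has the form $z_{i,\langle f(0),m\rangle}$ and so reveals $f(0)$. ∎

### 4.4 A lower bound from Cantor sets

**Lemma 16.** Let $Z\subseteq X$ be closed and thick. There are embeddings $e_i:2^{\mathbb N}\to Z$ with pairwise disjoint ranges $B_i$ such that:

1. Every non-empty open subset of $Z$ contains some $B_i$.
2. The map $e_i(s)\mapsto s$ is sequentially continuous on $\bigcup_iB_i$.

*Proof.* For a countable indexed family $\mathcal F$ of Cantor sets, let $\Lambda(\mathcal F)$ be the set of $\operatorname{dist}$-limits of sequences picked from members with pairwise distinct indices. Say that $\mathcal F$ *suits* $x$ if $\Lambda(\mathcal F)$ is countable and every neighbourhood of $x$ contains a member of $\mathcal F$. Let $G_m$ be the set of $x\in Z$ suited by a family of Cantor sets in $Z\setminus K_m$. We claim that $G_m=Z$.

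A point of a Cantor set $C\subseteq Z\setminus K_m$ is suited by a shrinking sequence of its clopen neighbourhoods in $C$. Such points are dense in $Z$. Indeed, $Z\setminus K_m$ is dense in $Z$, and each of its non-empty open subsets has an uncountable Polish trace on some $K_n$.

Next, $G_m$ is sequentially closed. Let $x_j\to x$, and let $\mathcal F_j$ suit $x_j$. Discard the members of $\mathcal F_j$ not contained in the ball of radius $2^{-j}$ around $x_j$. The union $\mathcal F$ of the remaining families satisfies $\Lambda(\mathcal F)\subseteq\{x\}\cup\bigcup_j\Lambda(\mathcal F_j)$, and so suits $x$. This proves the claim.

Now take a dense sequence $(x_m)$ in $Z$, and families $\mathcal F_m$ in $Z\setminus K_m$ suiting $x_m$. List all their members as $(C_i)$. Every non-empty open subset of $Z$ contains some $C_i$. If a sequence picked from distinct $C_i$ converges in $X$, then it involves only finitely many $\mathcal F_m$. Its limit thus lies in the countable set $N=\bigcup_m\Lambda(\mathcal F_m)$.

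We recursively choose disjoint Cantor sets $B_i\subseteq C_i\setminus N$ such that $B_i\cap C_l$ is nowhere dense in $C_l$ for all $l$. At step $i$, the set $C_i\setminus(N\cup B_0\cup\dots\cup B_{i-1})$ is a dense $G_\delta$ in $C_i$. It therefore contains uncountably many disjoint Cantor sets. Only countably many of these have interior in some $C_l$, so we can choose $B_i$ among the others.

Property (1) is inherited from $(C_i)$. A sequence in $\bigcup_lB_l$ converging to a point of $B_i$ meets only finitely many $B_l$, because $B_i\cap N=\emptyset$. It is therefore eventually in $B_i$, which gives (2). ∎

**Theorem 17.** If $X$ has a thick closed subspace $Z$, then $\mathrm{UC}_{\mathbb N^{\mathbb N}}\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$.

*Proof.* With the notation of Lemmas 6 and 16, put
$$A_s=\operatorname{cl}\{e_i(s)\mid i=0,\text{ or }\exists k\,(B_i\cap K_k=\emptyset\text{ and }s|i\in Q_k)\}.$$
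This is lower semicontinuous in $T$ and $s$. If $s\in[Q_k]$, then $A_s$ meets every $B_i$ disjoint from $K_k$. Since $Z\setminus K_k$ is open and dense in $Z$, we get $A_s=Z$.

Now let $s=g$. If $e_i(g)\in K_n$ is in the generating set and $i\ne0$, then the witness $k$ is less than $n$. So $g|i\in Q_n$, which holds for only finitely many $i$. The generating set is therefore closed. Lemma 5 gives $A_g$, and any of its points reveals $g$ by Lemma 16(2). ∎

### 4.5 Summary

**Theorem 18.** Every non-empty CoPolish space $X$ satisfies exactly one of the following.

1. $\sigma(X)<\omega_1$ and $\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\mathrm{Min}_{\sigma(X)+1}<^{\mathrm t}_{\mathrm W}\mathrm C_{\mathbb N}$.
2. $\sigma(X)=\omega_1$, there is no thick closed subspace, and $\mathrm{VC}_X\equiv^{\mathrm t}_{\mathrm W}\Pi^1_1\text{-}\mathrm C_{\mathbb N}$.
3. $\sigma(X)=\omega_1$, there is a thick closed subspace, and $\mathrm{VC}_X\equiv^{\mathrm t}_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}$.

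In case 1, we have $\mathrm{Min}_\alpha\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$ whenever $4\alpha+2<\sigma(X)$. If $\sigma(X)=\lambda+n$ with $\lambda$ a limit ordinal, then
$$\mathrm{Min}_\lambda\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\mathrm{Min}_{\lambda+n+1}.$$

*Proof.* The three cases follow from Lemma 4, Proposition 9 and Theorems 12, 15 and 17. If $2(2\alpha+1)<\sigma(X)$, then $\rho(X)>2\alpha+1$, so Theorem 15(1) applies. When $\sigma(X)\ge\lambda$, this covers every $\alpha<\lambda$. The first entry of an instance of $\mathrm{Min}_\lambda$ tells us which of these reductions to use. ∎

In particular, finite order $n$ gives $\mathrm{VC}_X\le^{\mathrm t}_{\mathrm W}\mathrm{LPO}^n$. The case $n=1$ is the upper bound for Fréchet–Urysohn spaces in [6]. Lemma 4 now yields two gaps.

**Corollary 19.** Let $X$ be CoPolish.

1. If $\mathrm{VC}_X$ has a Borel measurable realizer, then $\mathrm{VC}_X<^{\mathrm t}_{\mathrm W}\mathrm C_{\mathbb N}$. This happens iff $\sigma(X)<\omega_1$.
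2. If $\lim\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$, then $\mathrm{VC}_X\equiv^{\mathrm t}_{\mathrm W}\mathrm{UC}_{\mathbb N^{\mathbb N}}$.

**Corollary 20.** Let $X$ be a homogeneous CoPolish space, for instance a CoPolish group. If $X$ is locally compact, then $\mathrm{VC}_X$ is continuous. Otherwise its topological degree is $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$ if $X$ is countable, and $\mathrm{UC}_{\mathbb N^{\mathbb N}}$ if $X$ is uncountable.

*Proof.* If $X$ is not locally compact, homogeneity gives $X'=X$. If $X$ is also uncountable, then homogeneity and the Lindelöf property make it thick. ∎

The Arhangel'skii–Franklin space $S_\omega$ [1] has the degree $\Pi^1_1\text{-}\mathrm C_{\mathbb N}$. The analytic functions on a compact interval, the tempered distributions and the compactly supported distributions all have the degree $\mathrm{UC}_{\mathbb N^{\mathbb N}}$.

## 5 Other spaces

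### 5.1 Upper bound for analytic spaces

Call a represented space *effectively analytic* if the relation "$q$ and $q'$ are names of the same point" is $\Sigma^1_1$. For $A\in\mathcal V(X)$, let $T_A=\{w\mid\delta([w])\cap A\ne\emptyset\}$.

**Proposition 21.** If $X$ is effectively analytic, then $T_A$ is uniformly $\Pi^1_2$ in the name of $A$, and
$$\mathrm{LPO}\star\mathrm{VC}_X\le_{\mathrm W}\Pi^1_2\text{-}\mathrm{Path}.$$

*Proof.* An enumeration of a set $M$ of words names an open set iff, of any two names of the same point, both or neither have a prefix in $M$. This is a $\Pi^1_1$ condition.

We have $w\notin T_A$ iff the name of $A$ fails to accept some such enumeration containing $w$. For the forward direction, enumerate the complement of $T_A$, which names $X\setminus A$. The converse is immediate. So $T_A$ is $\Pi^1_2$.

The names of points of $A$ are the elements of $\operatorname{dom}\delta\cap[T_A]$. Pairing them with witnesses for the $\Sigma^1_1$ condition $q\in\operatorname{dom}\delta$ gives the paths of an ill-founded $\Pi^1_2$ tree.

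To answer a subsequent $\mathrm{LPO}$ question about a sequence $r$ computed from the path, prefix the path with a guess. The guess is either "$r=0^\omega$" or "$r(n)\ne0$" for a specific $n$. Then remove the nodes at which the guess has been refuted. ∎

**Proposition 22.** If $X$ is effectively analytic, then $\Pi^1_2\text{-}\mathrm C_{\mathbb N}\not\le^{\mathrm t}_{\mathrm W}\mathrm{VC}_X$.

*Proof.* Suppose a reduction sends each code $p$ of a non-empty set $P_p$ to a test for a set $A$, and has outer witness $K$. Call $b$ a *bound* for $p$ if this test accepts some finite list of words, each of which lies outside $T_A$ or already makes $K(p,\cdot)$ output a number at most $b$. By Proposition 21, this is a $\Sigma^1_2$ condition on $(p,b)$, relative to an oracle for the reduction.

Every valid instance has a bound. Indeed, every name of a point of $X$ has a prefix that lies outside $T_A$ or makes $K(p,\cdot)$ give an output. An enumeration of all such words names $X$, so a finite part of it is accepted.

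If $b$ is a bound for a valid instance, then $P_p$ has an element at most $b$. Indeed, an accepted list must contain a word of $T_A$, since otherwise it would extend to a name of $X\setminus A$. This word extends to a name of a point of $A$, on which $K$ answers correctly.

By uniformization, let $b(p)$ be a partial function with $\Sigma^1_2$ graph that selects a bound whenever one exists. By the recursion theorem there is a code $p$ with
$$P_p=\{n\mid\text{it is not the case that }b(p)\text{ is defined and }n\le b(p)\}.$$
This set is non-empty, so $b(p)$ is defined. But $P_p$ has no element at most $b(p)$, a contradiction. ∎

### 5.2 Attaining the bound

For a finite or infinite sequence $r$ of natural numbers, let $\bar r$ be its reduction modulo $2$.

**Lemma 23.** From a code $p$ of an ill-founded $\Pi^1_2$ tree $T$ we can compute trees $P_u\subseteq\mathbb N^*$, for $u\in\{0,1\}^*$, such that some non-empty closed set $G\subseteq2^{\mathbb N}$ satisfies:

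1. If $[u]$ meets $G$, then every $s\in2^{\mathbb N}$ equals $\bar r$ for some $r\in[P_u]$.
2. If $r\in[P_u]$ and $\bar r\in G$, then $[u]$ meets $G$, and a fixed functional computes a path of $T$ from $r$.

*Proof.* By $\Pi^1_1$ uniformization, there is a universal $\Pi^1_2$ formula of the form $\theta_e\equiv\neg\exists y\in2^{\mathbb N}\,\psi(e,p,y)$, where $\psi$ is $\Pi^1_1$ and holds for at most one $y$ for each $e$ and $p$. Split $s\in2^{\mathbb N}$ into columns $(s)_e$ and put
$$G=\{s\mid\forall e\,\forall y\ (\psi(e,p,y)\to(s)_e=y)\}.$$
This set is closed and non-empty. Let $\theta_e^s$ be the $\Sigma^1_1$ statement $\neg\psi(e,p,(s)_e)$. If $\theta_e$ holds, then $\theta^s_e$ holds for every $s$. If $\theta_e^s$ holds for some $s\in G$, then $\theta_e$ holds.

The cylinder $[u]$ meets $G$ iff $u$ is compatible with $(s)_e=y$ whenever $\psi(e,p,y)$. This is a $\Pi^1_2$ statement. So we can compute indices $b(u)$ and $a(w)$ such that $\theta_{b(u)}$ says $[u]\cap G\ne\emptyset$ and $\theta_{a(w)}$ says $w\in T$. The condition
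$$\theta^s_{b(u)}\ \wedge\ \forall n\ \theta^s_{a(f|n)}$$
on $(s,f)$ is $\Sigma^1_1$, uniformly in $p$ and $u$. It is thus the projection of a closed set of triples $(s,f,h)$. Code such a triple by $r(n)=s(n)+2\langle f(n),h(n)\rangle$, and let $P_u$ be a tree whose paths are these codes.

For (1), take $f$ to be any path of $T$. For (2), since $s=\bar r\in G$, the statements $\theta_{b(u)}$ and $\theta_{a(f|n)}$ are all true. ∎

**Theorem 24.** $\Pi^1_2\text{-}\mathrm{Path}\le_{\mathrm W}\mathrm{LPO}\star\mathrm{VC}_{\mathbb R[\mathsf x]\times\mathbb N^{\mathbb N}}$.

*Proof.* A *node* is a finite sequence $t=(v_1,\dots,v_m)$ of words over $\mathbb N$. We write $tv$ for the node with $v$ appended as a new entry. Let $c_t$ be the concatenation $v_1\cdots v_m$. The *label* of $t$ is $u(t)=\bar v_m$, and the empty node has the empty label.

Fix a computable bijection $\#:\mathbb N^*\to\mathbb N$, and a computable bijection $\nu$ from the nodes to $\mathbb N$ with $\nu(t)<\nu(tv)$. Define
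$$a_{()}=0,\qquad a_{tv}=a_t+2^{-\#v}\mathsf x^{\nu(t)},\qquad B_t=\{a_t\}\times[c_t].$$
The polynomials $a_t$ are pairwise distinct. Those of degree at most $n$ are the members and limits of the finitely many sequences $(a_{tv})_v\to a_t$ with $\nu(t)\le n$.

Take $G$ and $(P_u)$ from Lemma 23. The empty node is *admissible*, and $tv$ is admissible if $t$ is admissible and $v\in P_{u(t)}$. Put
$$A=\{(a_t,c_tr)\mid t\text{ admissible},\ r\in[P_{u(t)}],\ \bar r\in G\}.$$
By Lemma 23, $A$ meets $B_t$ iff $t$ is admissible and $[u(t)]$ meets $G$. In particular, $A\ne\emptyset$.

*The set $A$ is closed.* Each $A\cap B_t$ is closed. A convergent sequence in $A$ with no subsequence in a single $B_t$ has a subsequence $(a_{tv_j},c_tv_jr_j)$ with pairwise distinct $v_j$. Its limit has the form $(a_t,c_tr)$, and every prefix of $r$ is a prefix of almost all $v_j$. Now $t$ is admissible, $v_j\in P_{u(t)}$, and $[\bar v_j]$ meets $G$. Hence $r\in[P_{u(t)}]$ and $\bar r\in G$, so the limit lies in $A$.

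*We can compute an overt name of $A$.* From a name of an open set $U$ we enumerate, for each $n$, products of rational open boxes and cylinders whose union is $U\cap(\mathbb R^{n+1}\times\mathbb N^{\mathbb N})$. Call $t$ *certified* if $B_t$ lies in one of these products. Taking $n=\nu(t)$, we see:

$(*)$ If $(a_t,c_tr)\in U$, then $t(r|k)$ is certified for all large $k$.

Our test accepts once it finds finitely many certified admissible nodes $t$ whose cylinders $[u(t)]$ cover $2^{\mathbb N}$.

If it accepts, one of these cylinders meets $G$. The corresponding $B_t$ lies in $U$ and meets $A$.

Conversely, let $(a_t,c_tr)\in U\cap A$. By $(*)$, some $t'=t(r|k)$ is certified, so $B_{t'}\subseteq U$. The node $t'$ is admissible, and $[u(t')]$ contains $\bar r\in G$. Given any $s\in2^{\mathbb N}$, Lemma 23(1) provides $r'\in[P_{u(t')}]$ with $\bar r'=s$. The point $(a_{t'},c_{t'}r')$ lies in $U$. So by $(*)$ some admissible node $t'(r'|k')$ is certified, and its label is $s|k'$. By compactness of $2^{\mathbb N}$, the test accepts.

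*Decoding.* Suppose we receive $(y,q)\in A$ with a degree bound $n$ for $y$. One use of $\mathrm{LPO}$ decides whether $y$ lies in the finite set $\{a_t\mid\nu(t)\le n\}$. If so, we identify it by exclusion. If not, $y$ is an isolated point of the finite union of convergent sequences described above, and we identify it by search.

In both cases we find the node $t$ with $y=a_t$. Writing $q=c_tr$, we obtain a path of $T$ from $r$ by Lemma 23(2). ∎

### 5.3 Test functions

Let $\mathcal D(\mathbb R)$ and $C_c(\mathbb R)$ be the spaces of smooth, respectively continuous, functions of compact support. A name consists of a bound $N$ for the support and a Cauchy name in $C^\infty[-N,N]$, respectively $C[-N,N]$. As always, closed means sequentially closed.

Both spaces are effectively analytic. Neither is CoPolish, since both contain a closed copy of Baire space. (The space $C_c(\mathbb R)$ is listed as CoPolish in [6], but it is not $\sigma$-compact.)

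**Theorem 25.** Let $X$ be $\mathcal D(\mathbb R)$, $C_c(\mathbb R)$ or $\mathbb R[\mathsf x]\times\mathbb N^{\mathbb N}$. Then
$$\mathrm{VC}_X<_{\mathrm W}\mathrm{LPO}\star\mathrm{VC}_X\equiv_{\mathrm W}\Pi^1_2\text{-}\mathrm{Path}.$$

*Proof.* By Propositions 21 and 22, Theorem 24 and Fact 1(3), it suffices to embed $\mathbb R[\mathsf x]\times\mathbb N^{\mathbb N}$ into the two function spaces. Fix a computable smooth $\varphi$ supported in $[-\frac12,\frac12]$ with $\varphi=1$ near $0$. Put
$$E\Big(\sum_iy_i\mathsf x^i,\ r\Big)=\sum_iy_i\,\varphi(\,\cdot-i-2)+h(r),$$
where $h(r)$ is supported in $[0,1]$ and is chosen as follows.

For $C_c(\mathbb R)$, let $\psi_k$ be the tent of height $1$ on $[2^{-k-1},2^{-k}]$, and let $h(r)=\sum_n2^{-n}\psi_{\langle n,r(n)\rangle}$.

For $\mathcal D(\mathbb R)$, let $x_n$ be the midpoint of $I_n=(2^{-n-1},2^{-n})$, and put
$$f_{n,m}(x)=\frac{m\,(x-x_n)^{n+1}}{(n+1)!}\,\varphi\Big(\frac{x-x_n}{\varepsilon}\Big).$$
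Here $\varepsilon$ is computed from $n$ and $m$ so small that $f_{n,m}$ is supported in $I_n$ and has $C^n$-norm at most $2^{-n}$. Let $h(r)=\sum_nf_{n,r(n)}$. The series converges effectively in every $C^k$-norm, and $h(r)^{(n+1)}(x_n)=r(n)$.

In both cases $h$ and its inverse are computable. Moreover, if $h(r_j)$ converges, then each $r_j(n)$ is eventually constant. The coefficient $y_i$ is the value of the function at $i+2$, and a support bound gives a degree bound. So $E$ is computable, has a computable inverse, and has closed range. ∎

**Corollary 26.** There is a non-empty computable $A\in\mathcal V(\mathcal D(\mathbb R))$ in which no point has a $\Delta^1_2$ name. The same holds for $C_c(\mathbb R)$.

*Proof.* Take disjoint $\Sigma^1_2$ subsets of $\mathbb N$ that no $\Delta^1_2$ set separates. Their separators are the paths of a $\Pi^1_2$ tree with a computable code. By Theorem 25 there is a non-empty computable $A$ in which every name of every point, together with one bit, computes a separator. ∎

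### 5.4 Open questions

For infinite countable sequential order, Theorem 18 determines the degree only up to the finite part of an ordinal. For finite order, its two bounds differ by a constant factor.

**Open Question 27.** Which degrees occur for C-scattered CoPolish spaces? Are they well-quasi-ordered?

The Kleene–Kreisel space $\mathbb N^{\mathbb N^{\mathbb N}}$ is not analytic, so Proposition 21 does not apply to it. The proof of Lemma 23 rests on uniformization, whose behaviour at higher projective levels is not decided by ZFC.

**Open Question 28.** What is the degree of overt choice on the Kleene–Kreisel spaces, and does the answer depend on axioms beyond ZFC?
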